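# Which polynomials are Jones polynomials? Virtual knots, the thickened torus, and classical knots modulo 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the set of Jones polynomials of virtual knots: it consists of all $V\in\mathbb Z[t^{\pm1/2}]$ congruent to $1$ modulo $(t-1)(t^{3/2}-1)$. Those with integral exponents are all realized by null-homotopic knots in the thickened torus. We also determine the set of Jones polynomials of classical knots modulo $2$, answering a question of Aiello, Baader and Ferretti. All constructions are explicit.

## 1. Introduction

Diao and Hetyei [DH] showed that the Jones polynomial of a virtual knot can be computed from a relative Tutte polynomial of its Tait graph. We ask which polynomials arise. For classical knots this is Jones's Problem 2 ([J2]; Problem 1.2 in [O]): *characterize the Laurent polynomials of the form $V_K(t)$.* Throughout,
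$$\Theta=(t-1)(t^3-1).$$

**Previous results.** For a classical knot, $\Theta$ divides $V_K-1$ [J1]. Moreover $V_K(i)=\pm1$ and $V_K(e^{\pi i/3})=\pm(\sqrt{-3})^m$; see [ABF, §2]. Results in the converse direction concern small or special polynomials:

- Kanenobu, Kishimoto and Sumi [KKS] determined the Jones polynomials of span at most $4$.
- Mroczkowski [M] realized infinite families of products of cyclotomic polynomials.
- Aiello, Baader and Ferretti determined the Jones polynomials modulo $2$ of span at most $8$. They asked whether the known conditions suffice modulo $2$ in every degree range [ABF, Question 2].

The Jones polynomial of a virtual knot [Kau] lies in $\mathbb Z[t^{\pm1/2}]$. It lies in $\mathbb Z[t^{\pm1}]$ if the knot is checkerboard colorable [Kam]. Divisibility restrictions are studied in [G, DP]. To my knowledge, no characterization was known for either class.

**New results.**

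**Theorem A.** *A polynomial $V\in\mathbb Z[t^{\pm1/2}]$ is the Jones polynomial of a virtual knot if and only if*
$$V\equiv1\pmod{(t-1)(t^{3/2}-1)}.$$
*The knot can be chosen to have a diagram on a surface of genus at most $2$.*

By the Jones polynomial of a knot in a thickened surface we mean that of the virtual knot it represents.

**Theorem B.** *Every $V\in\mathbb Z[t^{\pm1}]$ with $V\equiv1\pmod\Theta$ is the Jones polynomial of a null-homotopic knot in $T^2\times[0,1]$. These are exactly the Jones polynomials of checkerboard colorable virtual knots.*

Thus, after a single handle is added to the projection sphere, Jones's divisibility condition is the only restriction left.

**Theorem C.** *A polynomial $V\in\mathbb F_2[t^{\pm1}]$ is the reduction of the Jones polynomial of a knot in $S^3$ if and only if*
$$V=1+\Theta W\quad\text{with}\quad W\equiv0\text{ or }1\pmod{t^2+1}.$$
*The knot can be chosen to have bridge number at most $3$.*

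The condition selects two residue classes modulo a polynomial of degree $6$. So every degree range $[a,b]$ with $b-a\ge7$ contains exactly $2^{b-a-4}$ Jones polynomials modulo $2$. This answers [ABF, Question 2] affirmatively.

The new content of all three theorems is sufficiency. Jones's problem for classical knots over $\mathbb Z$, or modulo an odd prime, is not settled here.

**Method.** We find braids that fix a skein element $w$ and send a given tangle $c$ to $c+(\text{scalar})\,w$. Stacking such braids adds the scalars, so the Jones polynomial can be prescribed one monomial at a time.

Three ingredients have precedents. Venkataramana [V] obtained unipotent elements in braid representations from degenerate forms. The kernel of the four-strand Burau representation modulo $2$, which we use in §6, was found by Cooper and Long [CL]. The action of twists on the bracket vector of a tangle, used in §5, appears in [EKT]. We prove everything we need directly.

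## 2. Conventions and necessity

Put $u=t^{1/2}$, $R=\mathbb Z[t^{\pm1}]$, $S=\mathbb Z[u^{\pm1}]=R\oplus uR$ and $\omega=e^{2\pi i/3}$. Let
$$\delta=-u-u^{-1},\qquad\text{so that}\qquad\delta^2-1=t^{-1}(t^2+t+1).$$
We write $\doteq$ for equality up to a factor $\pm u^k$.

For a virtual link diagram $D$, or a diagram on an oriented surface, let
$$[D]=\sum_{\text{states}}u^{b}\,\delta^{\ell-1},$$
where $b$ counts $B$-smoothings and $\ell$ counts loops. This is the Kauffman bracket with $u=A^{-2}$, divided by one factor $A$ for each crossing. If $D$ has $n_+$ positive and $n_-$ negative crossings, its Jones polynomial is
$$V_D=(-u)^{n_+}(-u^{-2})^{n_-}[D].\tag{1}$$
Equivalently, a crossing of sign $\varepsilon$ has weight $-u^{\varepsilon}$ for its oriented smoothing and $-u^{2\varepsilon}$ for the other smoothing.

**Lemma 1.** *For a virtual knot diagram $D$, we have $V_D\equiv1\pmod{(u^2-1)(u^3-1)}$.*

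*Proof.* The modulus is $(u-1)^2(u+1)(u^2+u+1)$, so we check its roots.

At $u=\omega$ we have $\delta=1$, and the two weights at each crossing sum to $1$. Hence $V_D=1$.

At $u=1$ we have $\delta=-2$, and all weights are $-1$. Once the other crossings are resolved, the three pairings of the four ends at a crossing give $\ell,\ell,\ell+1$ loops in some order. Since $2(-2)^\ell+(-2)^{\ell+1}=0$, the weighted sum over the two smoothings has the same effect as making the crossing virtual. So a diagram with $\mu$ components evaluates to $(-2)^{\mu-1}$, and $V_D=1$.

Also $d\delta/du=0$ at $u=1$. The oriented smoothing of a crossing of $D$ gives two components, and the other smoothing gives one. Each crossing therefore contributes $(-\varepsilon)(-2)+(-2\varepsilon)\cdot1=0$ to $dV_D/du$.

At $u=-1$ we have $\delta=2$, and the two weights are $1$ and $-1$. The number $2^\ell$ counts orientations of the loops of a state. Record such an orientation by labeling each edge $+$ or $-$, according to whether it agrees with the orientation of $D$. At a crossing, let the two strands have incoming labels $i,j$ and outgoing labels $i',j'$. The two smoothings together have weight
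$$\mathbf 1(i'=j,\ j'=i)-\mathbf 1(i\ne j,\ i'\ne j').$$
This vanishes unless $i'=i$ and $j'=j$. Only the two constant labelings survive, each with weight $1$. Hence $2V_D=2$. ∎

For $V\in R$, the congruence in Lemma 1 is equivalent to $V\equiv1\pmod\Theta$. Both say that $V=1$ at $t=1$ and $t=\omega$, and that $V'(1)=0$.

**Lemma 2.** *If $D$ is a virtual knot diagram, $[D]\doteq V$ and $V\equiv1\pmod{(u-1)^2}$, then $V_D=V$.*

*Proof.* We have $V_D=\pm u^kV$. Compare values and derivatives at $u=1$, using Lemma 1. ∎

**Tangles.** Let $\mathcal B(m,n)$ be the free $S$-module on all perfect matchings of $m$ bottom points and $n$ top points. The product $XY$ is $X$ stacked on top of $Y$, with a factor $\delta$ for each closed loop. A tangle diagram has a bracket in $\mathcal B(m,n)$: a state with $\ell$ closed loops contributes $u^b\delta^\ell$ times its matching.

The algebra $\mathcal B(2,2)$ has basis $1,e,s$, where $e$ is the cup-cap and $s$ is the transposition. We have
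$$e^2=\delta e,\qquad es=se=e,\qquad s^2=1.$$
Joining top to bottom defines a linear map $\operatorname{tr}$ with $\operatorname{tr}1=\delta$ and $\operatorname{tr}e=\operatorname{tr}s=1$.

For $i=1,2,3$, let $c_i\in\mathcal B(2,4)$ be the planar matching with two through strands and a cup joining top points $i$ and $i+1$. Let $c_i^*\in\mathcal B(4,2)$ be its reflection. For indices in $\{1,2,3\}$,
$$c_i^*c_i=\delta,\qquad c_i^*c_{i\pm1}=1,\qquad c_1^*c_3=c_3^*c_1=e.\tag{2}$$
Put $e_i=c_ic_i^*$. The braid generators have brackets $\sigma_i=1+ue_i$ on four strands and $\sigma=1+ue$ on two strands. Note that $\sigma_ic_i=-tc_i$.

The opposite crossing has bracket $u+e_i=u\sigma_i^{-1}$. We use a word in these symbols to denote both a diagram and the corresponding product. The bracket of the diagram is that product times a power of $u$.

## 3. Braids that add

Draw diagrams in a rectangle whose left and right sides are glued to form a cylinder. Let $\rho\in\mathcal B(4,4)$ join bottom point $i$ to top point $i+1\pmod 4$. On the cylinder $\rho$ has no crossings, because its last strand passes through the glued side. Define
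$$Z=u^{-1}\rho\,\sigma_3\sigma_2,\qquad\sigma'=Z\sigma_1Z^{-1},\qquad\tau_k=\sigma_1^{-k-1}\sigma'\sigma_1^{k}\quad(k\in\mathbb Z).$$
For $p=\sum_kn_k(-t)^k\in R$, put $\beta_p=\prod_k\tau_k^{n_k}$, with the factors in any order. Write $c=c_1$.

**Proposition 3.** *There is an element $w\in\mathcal B(2,4)$ such that, for all $p\in R$,*
$$\beta_pc=c+up\,w,\qquad\beta_pw=w,\qquad e_1w=0,\qquad c_2^*w=(t^{-1}-1)(\delta-e).$$
*The diagram $\beta_p$ is a pure braid on the cylinder. If $p$ vanishes at $t=1$, each of its strands is homotopic rel endpoints to a vertical segment.*

*Proof.* Let $c_4=\rho c_3$; its cup joins top points $1$ and $4$. Following the strands gives
$$\rho c_1=c_2s,\qquad\rho c_2=c_3s,\qquad\rho c_4=c_1,\qquad c_1^*c_4=s,\qquad c_2^*c_4=e.$$
By (2), $\sigma_3\sigma_2c_1=c_1+uc_2+uc_3e+u^2c_3$. Hence
$$y:=Zc=u^{-1}c_2s+c_3s+c_4(e+u).$$
Capping $y$ in two ways gives
$$x:=c_1^*y=2e-\delta s,\qquad c_2^*y=-u^{-2}s-u^{-1}e.\tag{3}$$
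The identity on which the construction rests is
$$x^2=4\delta e-4\delta e+\delta^2=\delta^2.\tag{4}$$

Next, $\sigma_3\sigma_2\rho=\rho\sigma_2\sigma_1$. Also (2) gives $\sigma_1\sigma_2c_1=uc_2$ and $\sigma_2\sigma_3c_2=uc_3$. Therefore
$$Z^2c=u^{-2}\rho^2(\sigma_2\sigma_3)(\sigma_1\sigma_2)c_1=\rho^2c_3=c.$$
So $Z$ interchanges $c$ and $y$.

Put $w=yx-\delta c$. Using $e_1c=\delta c$, $e_1y=cx$ and (4), we find
$$\begin{aligned}
e_1w&=cx^2-\delta^2c=0,\\
Ze_1Z^{-1}c&=Zcx=w+\delta c,\\
Ze_1Z^{-1}w&=Ze_1(cx-\delta y)=0.
\end{aligned}$$
Since $1+u\delta=-t$, it follows that
$$\sigma_1c=-tc,\qquad\sigma_1w=w,\qquad\sigma'c=-tc+uw,\qquad\sigma'w=w.$$
Thus $\tau_kc=c+u(-t)^kw$ and $\tau_kw=w$, which gives the formulas for $\beta_p$. By (3),
$$c_2^*w=-(u^{-2}s+u^{-1}e)(2e-\delta s)-\delta=(u^{-2}-1)(\delta-e).$$

Both $\sigma_1$ and $\sigma'$ induce the permutation $(12)$, so $\tau_k$ is pure. In $\sigma'$, the strand starting at position $1$ crosses the glued side once to the left, and the strand starting at position $2$ crosses it once to the right. The other strands do not cross it. So the strands of $\tau_k$ have winding numbers $-(-1)^k,(-1)^k,0,0$. Those of $\beta_p$ have winding numbers $-p(1),p(1),0,0$. ∎

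## 4. Proof of Theorem B

We have $\sigma^2=1+u(1-t)e$. Rotating this diagram by a quarter turn gives the clasp $C=e+u(1-t)$. For $j\in\mathbb Z$ let
$$\eta_j=\frac{t^{2j}-1}{t^2-1}\in R,\qquad\text{so that }\eta_j(1)=j.$$

**Lemma 4.** *For $j\in\mathbb Z$ and $z\in S$,*
$$\operatorname{tr}\Big(C\sigma^{2j}\big(1+z(\delta-e)\big)\Big)=t^{2j+2}-\eta_j\Theta-u^{-1}z\,(t^3-1).$$

*Proof.* Since $\sigma e=-te$, we have $\sigma^{2j}=1+u(1-t)\eta_je$. Hence
$$\operatorname{tr}(C\sigma^{2j})=t^{2j}+t^2-1+t(1-t)^2\eta_j=t^{2j+2}-\eta_j\Theta.$$
Since $e(\delta-e)=0$,
$$\operatorname{tr}\big(C\sigma^{2j}(\delta-e)\big)=u(1-t)(\delta^2-1)=-u^{-1}(t^3-1).\qquad∎$$

Let $K(j,p)$ be the diagram on the torus obtained by gluing the top of
$$C\,\sigma^{2j}\,c_2^*\,\beta_p\,c$$
to its bottom. Since $\beta_p$ and $\sigma^{2j}$ are pure, its strands connect as in the closure of $e$, so it is a knot. If $p(1)=0$, Proposition 3 shows that it is homotopic to the closure of $e$, which is a contractible circle.

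Proposition 3 also gives $c_2^*\beta_pc=1+up(t^{-1}-1)(\delta-e)$. By Lemma 4,
$$[K(j,p)]\doteq t^{2j+2}+(t^{-1}p-\eta_j)\,\Theta.\tag{5}$$
For $p=0$ these are the twist knots. For example, $j=1$ and $j=-1$ give the polynomials of the trefoil and the figure-eight knot.

Given $V=1+\Theta W$ with $W\in R$, choose
$$j=-W(1),\qquad p=t\,(t^{2j+2}W+\eta_j).$$
Then $p(1)=0$, so $K(j,p)$ is null-homotopic. The right side of (5) equals $t^{2j+2}V$. By Lemma 2, the Jones polynomial of $K(j,p)$ is $V$.

A null-homologous diagram on a surface is checkerboard colorable. Conversely, the Jones polynomial of a checkerboard colorable virtual knot lies in $R$ by [Kam], so it is congruent to $1$ modulo $\Theta$ by Lemma 1. This proves Theorem B. ∎

## 5. Proof of Theorem A

To reach half-integral exponents, we prescribe two coefficients of a tangle at once.

In this section a *tangle* is a diagram on a torus with a square hole. It has ends at the corners NW, NE, SW, SE. It consists of one arc joining NW to NE and one arc joining SW to SE, with no closed components. Its bracket is a combination of the three matchings of the corners: horizontal $\mathbf h$, vertical $\mathbf v$ and diagonal $\mathbf d$.

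Call a pair $(f,g)\in R\times uR$ *admissible* if $f+g$ takes the value $1$ at $u=1$, $u=-1$ and $u=\omega$. The first two conditions say that $f=1$ and $g=0$ at $u=1$.

**Proposition 5.** *For every admissible pair $(f,g)$ there is a tangle with bracket $\doteq f\mathbf h+g\mathbf v$.*

*Proof.* **Step 1: a family with two parameters.** For $p,q\in R$, close the word
$$\sigma\,c_2^*\,\beta_q\,U\,\beta_p\,c$$
on the torus, where $U$ is a box on strands $1$ and $2$. Let $E(p,q)$ be the part outside the box.

Its two lower ends are joined through $\beta_p$ and the cup. The strand leaving NW runs up position $1$, then around the torus in position $4$, then around again in position $3$, and finally descends through the cap to NE. So $E(p,q)$ is a tangle.

We claim that $\mathbf d$ does not occur in its bracket. On each horizontal circle between consecutive letters of the word, direct the strands alternately up and down. Reverse the direction at position $1$ on passing a letter $\rho^{\pm1}$, and keep it on passing any other letter or the box. This is consistent around the torus, because the number of letters $\rho^{\pm1}$ is even.

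Every arc in every smoothing of a letter now joins an incoming end to an outgoing end. So every state of $E(p,q)$ is coherently oriented. The ends NW and SE both point into the box or both point out of it. Hence no state joins them, which proves the claim.

The bracket is therefore determined by the fillings $U=1$ and $U=e$. For a bracket $f\mathbf h+g\mathbf v$, these fillings evaluate to $f+\delta g$ and $\delta f+g$ respectively. By Proposition 3,
$$\beta_q\beta_pc=c+u(p+q)w,\qquad\beta_qe_1\beta_pc=\delta(c+uq\,w),$$
and for any $r\in R$,
$$\operatorname{tr}\big(\sigma c_2^*(c+ur\,w)\big)=-u^{-1}\big(1+r(t-1)(\delta^2-1)\big).$$
After removing a common unit, we obtain
$$f+\delta g=1+(p+q)(t-1)(\delta^2-1),\qquad\delta f+g=\delta\big(1+q(t-1)(\delta^2-1)\big).$$
The unique solution is
$$f=1-(t-1)p+t^{-1}(t^3-1)q,\qquad g=\delta(t-1)p.\tag{6}$$

**Step 2: admissible pairs with $g=0$ at $u=i$.** For such a pair, $g/u\in R$ vanishes at $t=\pm1$. Since $\delta(t-1)=-u^{-1}(t^2-1)$, we can write $g=\delta(t-1)p$ with $p\in R$.

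The element $f+(t-1)p-1$ of $R$ vanishes at $t=1$. At $u=\omega$ we have $\delta=1$, so there it equals $f+g-1=0$. It is therefore divisible by $t^3-1$. Thus $(f,g)$ has the form (6) and is realized.

**Step 3: reduction to Step 2.** Adding a full twist to the two upper ends of a tangle, or to its two right ends, gives another tangle. Since $\sigma^2=1+u(1-t)e$, these operations act on brackets, up to a unit, by
$$M(f,g)=t\,\big(t^2f+u(1-t)g,\ g\big),\qquad N(f,g)=t\,\big(f,\ t^2g+u(1-t)f\big).$$
The opposite twists act, up to a unit, by the inverse maps.

Both $M$ and $N$ are automorphisms of $R\times uR$. They are the identity at $u=\pm1$, and they preserve $f+g$ at $u=\omega$. So they permute the admissible pairs, and they preserve realizability in both directions.

At $u=i$, an admissible pair takes the value $(m,in)$ with $m,n\in\mathbb Z$. Comparison with $t=1$ shows that $m$ is odd and $n$ is even. Up to an overall sign, $M^{\pm1}$ and $N^{\pm1}$ act by
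$$(m,n)\mapsto(m\mp2n,\ n),\qquad(m,n)\mapsto(m,\ n\pm2m).$$
If $n\ne0$, then $|m|$ and $|n|$ are distinct and nonzero, so one of these moves decreases $|m|+|n|$. After finitely many moves $n=0$, and Step 2 applies. ∎

*Proof of Theorem A.* Necessity is Lemma 1. Conversely, let $V\equiv1\pmod{(u^2-1)(u^3-1)}$, and write $V=f+g$ with $f\in R$ and $g\in uR$. This pair is admissible.

Take the tangle given by Proposition 5 and fill its hole with a virtual crossing. The result is a knot diagram $D$. It lies on a surface of genus $2$, since one more handle carries the virtual crossing. Each of $\mathbf h$ and $\mathbf v$ forms a single loop with that crossing, so $[D]\doteq f+g=V$. Lemma 2 gives $V_D=V$. ∎

## 6. Proof of Theorem C

For a classical knot, write $V=1+\Theta W$ over $\mathbb Z$. Since $V(i)=\pm1$ and $\Theta(i)=2$, we have $W(i)\in\{0,-1\}$. This proves necessity.

For sufficiency, we replace $\beta_p$ by a classical braid. In the braid group $B_4$, write $[X,Y]=XYX^{-1}Y^{-1}$ and define
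$$a=\sigma_2,\qquad b=\sigma_1\sigma_3,\qquad h=ba^{-2},\qquad k=[b,a],$$
$$\gamma=[h^2,b]\cdot\sigma_1[k^2,b]^{-1}\sigma_1^{-1}.$$
Put $v=c_1+c_3$ and $\lambda=ut(1+t^2)(1+t^3)$.

**Lemma 6.** *Modulo $2$,*
$$\gamma c_2=c_2+\lambda v,\qquad\gamma v=v,\qquad\sigma_2v=v.$$
*The braid $\gamma$ is pure and has exponent sum $0$. Its writhe is $0$ whenever two strands are oriented up and two down.*

*Proof.* Work over the field $\mathbb F_2(u)$, and let $\pi=1-e/\delta$, so that $e\pi=0$. We treat the two summands of $c_2=c_2\pi+c_2e/\delta$ separately.

We have $c_1e=c_3e$. By (2), the span of $c_1e$ and $c_2e$ is invariant under $B_4$, and $\sigma_1$ and $\sigma_3$ act on it identically. So this action factors through the homomorphism $\psi:B_4\to B_3$ that fixes $\sigma_1,\sigma_2$ and sends $\sigma_3$ to $\sigma_1$. The braid relation gives
$$\psi(k)=\sigma_1^2\,\sigma_2\sigma_1^{-2}\sigma_2^{-1}=\sigma_1\sigma_2^{-2}\sigma_1.$$
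Hence $\sigma_1\psi(k)\sigma_1^{-1}=\psi(h)$. Since $\sigma_1$ commutes with $b$, we get $\psi(\gamma)=1$. Thus $\gamma$ fixes $c_2e$.

In characteristic $2$ we have $ve=0$, so $v=v\pi$. The span of $c_1\pi,c_2\pi,c_3\pi$ is invariant under $B_4$. In its basis $(v,c_2\pi,c_1\pi)$, formula (2) gives
$$a=\begin{pmatrix}1&0&0\\0&t&u\\0&0&1\end{pmatrix},\qquad b=\begin{pmatrix}t&u&0\\0&1&0\\0&0&t\end{pmatrix}.$$
The commutator $k$ is therefore upper unitriangular. In characteristic $2$, its square differs from the identity only in the upper right entry. Such a matrix commutes with $b$, whose first and last diagonal entries agree. So $[k^2,b]$ acts trivially on this span, and $\gamma$ acts as $[h^2,b]$.

On the span of $v$ and $c_2\pi$, the element $h^2$ is a scalar multiple of
$$\begin{pmatrix}t^6&u(1+t^3)\\0&1\end{pmatrix}.$$
Its commutator with $b$ is unitriangular, with upper right entry
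$$(t^6-1)u-(t-1)u(1+t^3)=\lambda.$$
This proves the displayed formulas.

The braids $h^2$ and $k^2$ are pure, so $\gamma$ is pure. As a product of conjugates of commutators, it has exponent sum $0$.

The permutation $(12)(34)$ of $b$ takes any orientation with two strands up and two down to itself or to its reverse. So for a pure braid $P$, the braids $P$ and $bPb^{-1}$ have the same writhe under every such orientation. Hence $[P,b]$ and all its conjugates have writhe $0$, and so does $\gamma$. ∎

For $r=\sum_{n\in I}t^n\in\mathbb F_2[t^{\pm1}]$, put
$$\gamma_r=\prod_{n\in I}\sigma_2^{-n}\gamma\,\sigma_2^{n}.$$
Lemma 6 gives $\gamma_rc_2\equiv c_2+r\lambda v$. By (2),
$$c_1^*\gamma_rc_2\equiv1+r\lambda(\delta-e)\pmod2.$$

Let $L(j,r)$ be the ordinary planar closure of $C\sigma^{2j}c_1^*\gamma_rc_2$. It is a classical knot. Both $\gamma_rc_2$ and its complement, which is a rational tangle together with a cap, are trivial three-string tangles. So its bridge number is at most $3$.

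In this knot, two strands of $\gamma_r$ point up and two point down. Suppose the word $\gamma_r$ has $2N$ letters. By Lemma 6, exactly $N$ of them are inverse letters, and exactly $N$ of its crossings are positive. Its contribution to the normalization in (1) is therefore
$$u^N(-u)^N(-u^{-2})^N=1.$$
So the unit relating the trace to the Jones polynomial is the same as for $r=0$. By Lemmas 2 and 4, that unit is $t^{-2j-2}$. Lemma 4 now gives
$$V_{L(j,r)}\equiv1+\Theta\,t^{-2j-2}\Big(\eta_j+rt\,(t^2+1)(t^2+t+1)\Big)\pmod2.$$

As $r$ varies, this realizes every $W$ congruent to $W_j=t^{-2j-2}\eta_j$ modulo $(t^2+1)(t^2+t+1)$. These two factors are coprime over $\mathbb F_2$, and
$$W_j\equiv j\pmod{t^2+1},\qquad W_j\equiv0,\ t^2,\ t\pmod{t^2+t+1}\quad\text{for }j\equiv0,1,2\pmod3.$$
Thus $j=0,\dots,5$ cover every permitted $W$, except those congruent to $1$ modulo $t^2+t+1$.

Taking the mirror image of a knot replaces $W(t)$ by $t^{-4}W(t^{-1})$. This preserves the condition modulo $t^2+1$, and it interchanges the classes $1$ and $t^2$ modulo $t^2+t+1$. So the remaining polynomials are realized by mirror images. This proves Theorem C. ∎

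## 7. Consequences

**Corollary 7.** *A polynomial $F\in\mathbb Z[u^{\pm1}]$ is a unit multiple of the Jones polynomial of a virtual knot if and only if its values at $u=1,-1,\omega$ all have absolute value $1$. If also $F\in R$, the knot can be taken null-homotopic in $T^2\times[0,1]$.*

*Proof.* Necessity follows from Lemma 1. Conversely, choose the sign so that $F(1)=1$. Then $F(\omega)$ is a unit of $\mathbb Z[\omega]$ congruent to $1$ modulo $1-\omega$, so it is a power of $\omega$.

Multiplying by a suitable $u^k$ makes all three values equal to $1$, and $k$ is even if $F\in R$. Now $F=1+(u+1)(u^3-1)H$ for some $H\in S$, so $F'(1)=6H(1)$. Hence $u^{-6H(1)}F$ satisfies the hypothesis of Theorem A, and that of Theorem B if $F\in R$. ∎

Up to units, this describes the range of the Diao–Hetyei specialization of the relative Tutte polynomial on Tait graphs of virtual knots. It also shows that every divisor of the Jones polynomial of a virtual knot is again one, up to a unit.

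**Corollary 8.** *Let $\alpha\ne0$ be an algebraic number with primitive minimal polynomial $F\in\mathbb Z[t]$. Then $\alpha$ is a zero of the Jones polynomial of a checkerboard colorable virtual knot if and only if $|F(1)|=|F(\omega)|=1$. A primitive $n$-th root of unity is such a zero if and only if $n$ is not of the form $\ell^k$ or $3\ell^k$, with $\ell$ prime and $k\ge0$.*

*Proof.* The first statement follows from Gauss's lemma, Theorem B and Corollary 7. For a root of unity $\zeta$, the condition says that $1-\zeta^3$ has norm $\pm1$. This holds exactly when the order of $\zeta^3$ has at least two distinct prime factors. ∎

Finally, the polynomials $1+m\Theta$ with $m\in\mathbb Z$ show that null-homotopic knots in the thickened torus have infinitely many distinct Jones polynomials of span at most $4$.

## References

- [ABF] V. Aiello, S. Baader, L. Ferretti, *On the Jones polynomial modulo primes*, arXiv:2204.12259.
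- [CL] D. Cooper, D. D. Long, *A presentation for the image of $\mathrm{Burau}(4)\otimes\mathbb Z_2$*, Invent. Math. 127 (1997).
- [DH] Y. Diao, G. Hetyei, *Relative Tutte polynomials for colored graphs and virtual knot theory*, arXiv:0909.1301.
- [DP] P. Drube, P. Pongtanapaisan, *Oriented local moves and divisibility of the Jones polynomial*, arXiv:1903.04033.
- [EKT] S. Eliahou, L. H. Kauffman, M. Thistlethwaite, *Infinite families of links with trivial Jones polynomial*, Topology 42 (2003).
- [G] S. Ganzell, *Local moves and restrictions on the Jones polynomial*, J. Knot Theory Ramifications 23 (2014).
- [J1] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987), 335–388.
- [J2] V. F. R. Jones, *Ten problems*, in Mathematics: Frontiers and Perspectives, Amer. Math. Soc., 2000.
- [Kam] N. Kamada, *On the Jones polynomials of checkerboard colorable virtual knots*, arXiv:math/0008074.
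- [Kau] L. H. Kauffman, *Virtual knot theory*, European J. Combin. 20 (1999), 663–690.
- [KKS] T. Kanenobu, K. Kishimoto, T. Sumi, *Jones polynomial of a knot with small span*, Kobe J. Math. 42 (2025), 25–31.
- [M] M. Mroczkowski, *Infinitely many roots of unity are zeros of some Jones polynomials*, arXiv:2102.10364.
- [O] T. Ohtsuki (ed.), *Problems on invariants of knots and 3-manifolds*, Geom. Topol. Monogr. 4 (2002), 377–572.
- [V] T. N. Venkataramana, *Image of the Burau representation at $d$-th roots of unity*, Ann. of Math. 179 (2014).
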